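\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{\mathcal D}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Type II Multiple Orthogonality\\
of Planar Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Yang proved that the orthogonal polynomials for a planar Gaussian
weight with $l$ point charges are multiple orthogonal polynomials of Type II
on a contour. We derive their theorem, for arbitrary positive charges, from
Green's theorem and one dimension count. We also recover their formula for the
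ratio of the two moment determinants.
\end{abstract}

\section{Main Result}

Fix distinct points $a_1,\dots,a_l\in\CC$ and positive real numbers
$c_1,\dots,c_l$, where $l\geq1$, and put
\begin{equation}\label{eq-W}
W(z)=\prod_{j=1}^l(z-a_j)^{c_j},\qquad
\langle p,q\rangle=\int_\CC p(z)\,\overline{q(z)}\,\ee^{-|z|^2}|W(z)|^2\,\dd A(z),
\end{equation}
with $\dd A$ the area measure. The \emph{planar orthogonal polynomial} $p_n$ is
the unique monic polynomial of degree $n$ that is orthogonal, in this inner
product, to every polynomial of lower degree.

These polynomials describe a two--dimensional Coulomb gas in the presence of
fixed charges at the $a_j$'s. For $l=1$, Balogh, Bertola, Lee and McLaughlin
\cite{BBLM} moved the orthogonality from the plane to a contour. For general
$l$, Lee and Yang \cite{LY} showed that $p_n$ is a multiple orthogonal
polynomial of Type II. This leads to a Riemann--Hilbert problem of size $l+1$,
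from which they later obtained strong asymptotics \cite{LY2}. Berezin,
Kuijlaars and Parra \cite{BKP} found that $p_n$ also has a Type I
orthogonality when the $c_j$'s are integers.

Our aim is a short proof of the theorem of Lee and Yang, and we first recall
their setting. The $a_j$'s are nonzero and have pairwise different arguments.
The ray from the origin through $a_j$ is divided by $a_j$ into two parts, and
we collect these parts in
\[
{\bf S}=\bigcup_{j=1}^l\{ta_j:0\leq t\leq1\},\qquad
{\bf B}=\bigcup_{j=1}^l\{ta_j:t\geq1\}.
\]
Fix an analytic branch of $W$ on $\CC\setminus{\bf B}$ and write
$\overline W(s)=\overline{W(\bar s)}$. For a vector $\bk=(k_1,\dots,k_l)$ of
non--negative integers and $z\notin{\bf S}\cup{\bf B}$, set
\begin{equation}\label{eq-chi}
Q_\bk(z)=\prod_{j=1}^l(z-a_j)^{k_j},\qquad
\chi_\bk(z)=W(z)\int_0^{\bar z\times\infty}
\prod_{j=1}^l(s-\bar a_j)^{k_j}\,\overline W(s)\,\ee^{-zs}\,\dd s,
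\end{equation}
where $s$ runs over the ray $\{t\bar z:t\geq0\}$.

\begin{definition}
By $\Gamma$ we mean any piecewise smooth, positively oriented Jordan curve
around the origin that passes through $a_1,\dots,a_l$ and otherwise stays in
$\CC\setminus({\bf S}\cup{\bf B})$, the set where the $\chi_\bk$'s are defined.
\end{definition}

Apart from the points $a_j$, the set ${\bf S}$ therefore lies inside $\Gamma$
and the set ${\bf B}$ lies outside.

\begin{definition}
Let $\bn=(n_1,\dots,n_l)$ have non--negative integer entries, and let
$\be_1,\dots,\be_l$ be the standard unit vectors. A \emph{Type II multiple
orthogonal polynomial} $p_\bn$ is a monic polynomial $p$ of degree
$n_1+\dots+n_l$ for which
\begin{equation}\label{eq-mop}
\int_\Gamma p(z)\,z^k\,\chi_{\bn-\be_j}(z)\,\dd z=0,\qquad
0\leq k<n_j,\quad 1\leq j\leq l.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{LY}}]\label{thm1}
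Write a positive integer $n$ as $n=\kappa l+r$ with integers $\kappa\geq0$ and
$0\leq r<l$, and let
\[
\bn=(\underbrace{\kappa+1,\dots,\kappa+1}_{r},
\underbrace{\kappa,\dots,\kappa}_{l-r}).
\]
A polynomial $p$ satisfies \eqref{eq-mop} if and only if
$\langle p,q\rangle=0$ for all polynomials $q$ of degree less than $n$. In
particular $p_\bn$ exists, it is unique, and
\[
p_\bn=p_n.
\]
\end{theorem}

The second result compares the moment matrices of the two problems. Both are
$n$ by $n$, with columns labelled by $m=0,\dots,n-1$. They are
\[
d_n=\left[\frac1{2\ii}\int_\Gamma z^{m+k}\chi_{\bn-\be_j}(z)\,\dd z\right]_{(j,k),\,m},
\qquad
D_n=\big[\langle z^m,z^k\rangle\big]_{k,\,m}.
\]
The rows of $d_n$ are labelled by the pairs $(j,k)$ of \eqref{eq-mop} in
lexicographic order, and those of $D_n$ by $k=0,\dots,n-1$.

\begin{theorem}[{\cite[Theorem 3]{LY}}]\label{thm2}
With $n$ and $\bn$ as in Theorem \ref{thm1}, exactly one matrix $A_n$ satisfies
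$d_n=A_nD_n$, and
\begin{equation}\label{eq-det}
\det A_n=(-1)^{n(n-1)/2}\,\prod_{j=1}^l\prod_{m=1}^{n_j-1}(c_j+m)^m\,
\prod_{i<j}(\bar a_j-\bar a_i)^{n_in_j}.
\end{equation}
\end{theorem}

The proof of Theorem \ref{thm1} in \cite{LY} has an analytic part and an
algebraic part. The analytic part is the identity \eqref{eq-area} below. It is
obtained there by applying Green's theorem on a large slit disc and then
deforming the contour. In \cite[Proposition 3.2]{BKP} it is obtained by passing
to polar coordinates, continuing the integrand across the cuts, deforming each
circle to $\Gamma$, and exchanging the integrals. The algebraic part of
\cite{LY} modifies the weights and compares two spans, using three lemmas, a
corollary and a two--step induction. It is presented again for integer $c_j$'s
in \cite{BKP}, whose authors describe their argument as essentially the same.

We shorten both parts. The weight $\chi_\bk$ splits into two pieces, one smooth
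inside $\Gamma$ and the other smooth outside, and \eqref{eq-area} is the sum of
Green's formulas for the two sides. No contour is deformed and no jump is
computed, so non--integer $c_j$'s cost no extra work. We then integrate by
parts in the plane, where there is no boundary term and the weights need no
modification. What remains is Lemma \ref{lem}, which rests on the fact that a
nonzero polynomial of degree less than $n$ cannot have $n$ zeros.

\medskip
\noindent{\bf Remark.} Several ingredients have earlier sources. The two pieces
of the weight already occur in \cite[Lemma 3.1]{BBLM} and \cite[Lemma 1]{LY},
where the second is a remainder to be estimated on a large circle. The identity
\eqref{eq-adj} is the planar form of the recurrence in \cite[Lemma 3]{LY}; for
$W=1$ it is the adjointness of $z$ and $\dd/\dd z$ in the Bargmann space
\cite{Ba}. Exchanging powers of $z$ for derivatives is a known route to
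multiple orthogonality, see \cite{KM}. Lemma \ref{lem} is a variant of
Hermite's reduction of rational integrands \cite{He}. None of these works is
needed to follow the proofs.

\section{Proof of Theorem \ref{thm1}}

\subsection{Two Identities via Green's Theorem}

Let $\Omega$ be the inside of $\Gamma$, the outside of $\Gamma$, or the whole
plane. Let $u$ be smooth near $\overline\Omega\setminus\{a_1,\dots,a_l\}$,
bounded on $\Omega$, and $o(1/|z|)$ at infinity if $\Omega$ is unbounded. If
$\partial_{\bar z}u$ is integrable over $\Omega$, then
\begin{equation}\label{eq-green}
\int_\Omega\partial_{\bar z}u\,\dd A=\frac1{2\ii}\int_{\partial\Omega}u\,\dd z .
\end{equation}
This is Green's theorem, applied after removing small discs about the $a_j$'s
and the exterior of a large circle; the integrals over the added arcs tend to
zero.

We use the operator
\[
\DD g=\frac{(gW)'}{W}=g'+g\sum_{j=1}^l\frac{c_j}{z-a_j}.
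\]
If $g$ is a polynomial that vanishes at every $a_j$, then $\DD g$ is a
polynomial.

\begin{proposition}\label{prop}
For every polynomial $p$ and every $\bk$,
\begin{equation}\label{eq-area}
\frac1{2\ii}\int_\Gamma p(z)\,\chi_\bk(z)\,\dd z=\langle p,Q_\bk\rangle .
\end{equation}
If $g$ is a polynomial that vanishes at every $a_j$, then
\begin{equation}\label{eq-adj}
\langle zp,g\rangle=\langle p,\DD g\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $t\geq0$ and suppose that the segment from $z$ to $tz$ contains no $a_j$.
Take any branch of $W$ near this segment and put
\[
E(z,t)=W(z)\,\overline{W(tz)\,Q_\bk(tz)}\;\ee^{-t|z|^2}.
\]
The $c_j$'s are real, so two branches differ by a constant factor of modulus
one, and this factor cancels. Hence $E$ is well defined and smooth, whether or
not the segment meets a cut. The substitution $s=t\bar z$ in \eqref{eq-chi}
gives $\chi_\bk=\chi^{\rm in}+\chi^{\rm out}$ off ${\bf S}\cup{\bf B}$, where
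\[
\chi^{\rm in}(z)=\int_0^1\bar z\,E(z,t)\,\dd t\quad(z\notin{\bf B}),\qquad
\chi^{\rm out}(z)=\int_1^\infty\bar z\,E(z,t)\,\dd t\quad(z\notin{\bf S}).
\]
On the indicated sets the segments involved contain no $a_j$. Since $|E|$ is at
most a polynomial in $|z|$ and $t$ times $\ee^{-t|z|^2}$, the function
$\chi^{\rm in}$ is bounded inside $\Gamma$, and $\chi^{\rm out}$ is
$\mathcal O(\ee^{-|z|^2/2})$ throughout the outside of $\Gamma$. For $t\geq1$
the derivatives of $E$ also decay exponentially in $t$, locally uniformly in
$z\notin{\bf S}$. Thus both functions are smooth on their sets and may be
differentiated under the integral sign.

Locally $E$ is a holomorphic function of the two variables $z$ and $t\bar z$.
Therefore $\partial_{\bar z}(\bar zE)=\partial_t(tE)$, and integration in $t$
gives
\[
\partial_{\bar z}\chi^{\rm in}=E(z,1),\qquad
\partial_{\bar z}\chi^{\rm out}=-E(z,1),\qquad\text{where}\quad
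E(z,1)=\overline{Q_\bk(z)}\,\ee^{-|z|^2}|W(z)|^2 .
\]
Apply \eqref{eq-green} to $p\chi^{\rm in}$ inside $\Gamma$, and to
$-p\chi^{\rm out}$ outside $\Gamma$, where the boundary has the opposite
orientation. The sum of the two formulas is \eqref{eq-area}.

For \eqref{eq-adj}, apply \eqref{eq-green} on the whole plane to
$u=p\,\bar g\,\ee^{-|z|^2}|W|^2$, for which
\[
\partial_{\bar z}u=\big(p\,\overline{\DD g}-zp\,\bar g\big)\,\ee^{-|z|^2}|W|^2 .
\qedhere
\]
\end{proof}

\subsection{A Lemma on Polynomials}

Let $n$ and $\bn$ be as in Theorem \ref{thm1}. For $k\geq0$ define
\begin{align*}
V_k&=\{\text{polynomials of degree $<n$ vanishing to order at least $k$ at every $a_j$}\},\\
U_k&=\operatorname{span}\,\{Q_{\bn-\be_j}:\ n_j>k\}.
\end{align*}

\begin{lemma}\label{lem}
For $0\leq k\leq\kappa$ we have $V_k=U_k\oplus\DD V_{k+1}$.
\end{lemma}

\begin{proof}
If $g=\alpha(z-a_j)^m+\cdots$ near $a_j$, with $m\geq1$, then
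\begin{equation}\label{eq-order}
\DD g=(c_j+m)\,\alpha\,(z-a_j)^{m-1}+\cdots .
\end{equation}
So $\DD$ lowers the order of a zero at $a_j$ by exactly one. It does not raise
the degree, and hence $\DD V_{k+1}\subset V_k$. Also $U_k\subset V_k$, because
every entry of $\bn-\be_j$ is at least $n_j-1$.

Suppose that $g\in V_{k+1}$ and
\[
\DD g=\sum_{j:\,n_j>k}\lambda_j\,Q_{\bn-\be_j}.
\]
The right side vanishes to order at least $n_i-1$ at each $a_i$, so $g$
vanishes there to order at least $n_i$. This gives $n$ zeros, and $g=0$.
Dividing by $Q_\bn$ we get $\sum\lambda_j/(z-a_j)=0$, so all $\lambda_j$ vanish.
The sum is therefore direct, and its dimension is
$\#\{j:n_j>k\}+\dim V_{k+1}$. This number is $l+(n-kl-l)$ if $k<\kappa$ and
$r+0$ if $k=\kappa$. In both cases it equals $n-kl=\dim V_k$.
\end{proof}

\subsection{End of the Proof}

By \eqref{eq-area}, applied to $z^kp$, the conditions \eqref{eq-mop} say that
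$z^kp\perp U_k$ for $0\leq k\leq\kappa$. By Lemma \ref{lem} and \eqref{eq-adj},
for each such $k$,
\[
z^kp\perp V_k\quad\Longleftrightarrow\quad
z^kp\perp U_k\ \ \text{and}\ \ z^{k+1}p\perp V_{k+1}.
\]
Chain these equivalences for $k=0,\dots,\kappa$. Since $V_{\kappa+1}=\{0\}$, we
find that \eqref{eq-mop} is equivalent to $p\perp V_0$. As $V_0$ consists of
all polynomials of degree less than $n$, Theorem \ref{thm1} follows. \qed

\medskip
\noindent{\bf Remark.} The same proof covers all $c_j>-1$, the range considered
in \cite{LY2}. Formula \eqref{eq-green} remains valid if $u$ is only
$\mathcal O(|z-a_j|^{\beta})$ near $a_j$ with $\beta>-1$. In the proof of
\eqref{eq-area} we can take $\beta=c_j$, because the inequality
$|tz-a_j|\geq|z|\,|t-\operatorname{Re}(a_j/z)|$ keeps
$\int_0^\infty|E(z,t)/W(z)|\,\dd t$ bounded near $a_j$. In the proof of
\eqref{eq-adj} we can take $\beta=1+2c_j$. Lemma \ref{lem} needs only that
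$c_j+m\neq0$ for $m\geq1$.

\section{Proof of Theorem \ref{thm2}}

The Gram matrix $D_n$ is invertible, so $A_n$ exists and is unique. For
$0\leq k<n_j$ we have $Q_{\bn-\be_j}\in V_k$, and hence
$R_{j,k}:=\DD^kQ_{\bn-\be_j}$ belongs to $V_0$. By \eqref{eq-area} and $k$
applications of \eqref{eq-adj}, the entry of $d_n$ in row $(j,k)$ and column $m$
is $\langle z^m,R_{j,k}\rangle$.

For a family $F=(F_{j,k})$ in $V_0$, listed in lexicographic order, let
$\Delta(F)$ be the determinant whose rows hold the coefficients of the
$F_{j,k}$ in the basis $1,z,\dots,z^{n-1}$. We have just seen that
$\det A_n=\overline{\Delta(R)}$. We compare $R$ with the two families
\[
P_{j,k}=\frac{Q_\bn}{(z-a_j)^{k+1}},\qquad
N_{j,k}=\frac{P_{j,k}}{\prod_{i<j}(z-a_i)^{n_i}}.
\]
Expanding $f\in V_0$ in the $P_{j,k}$'s amounts to expanding $f/Q_\bn$ in
partial fractions.

By \eqref{eq-order}, $R_{j,k}/Q_\bn$ has at $a_j$ a pole of order $k+1$ with
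leading coefficient $\prod_{m=1}^k(c_j+n_j-m)$, and its other poles have order
at most $k$. The expansion of $R$ in $P$ is thus triangular when the pairs
$(j,k)$ are sorted by $k$. The product of its diagonal entries gives
\[
\Delta(R)=\Delta(P)\prod_{j=1}^l\prod_{m=1}^{n_j-1}(c_j+m)^m .
\]
Next, $N_{j,k}/Q_\bn=(z-a_j)^{-k-1}\prod_{i<j}(z-a_i)^{-n_i}$. The expansion of
$N$ in $P$ is thus triangular in the lexicographic order, with diagonal entries
$\prod_{i<j}(a_j-a_i)^{-n_i}$, and
\[
\Delta(P)=\Delta(N)\prod_{i<j}(a_j-a_i)^{n_in_j}.
\]
Finally, the $N_{j,k}$'s are monic of degrees $n-1,n-2,\dots,0$ in that order,
so $\Delta(N)=(-1)^{n(n-1)/2}$. Combining the three formulas and taking the
complex conjugate, we obtain \eqref{eq-det}. \qed

\end{document}
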